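# Mobility edges in every asymmetric Aubry-André ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two uniform chains with hoppings $t_1\le t_2$, joined by quasiperiodic rungs of amplitude $J$. Mobility edges have been observed numerically in this ladder. We prove that they occur for every asymmetry $t_1<t_2$, throughout the window $2\sqrt{t_1t_2}<J\le 2t_2$. The lower end is the exact threshold of localization, which sets in at the band center. At every coupling above the threshold, the spectrum consists of finitely many parts, each exponentially localized or purely absolutely continuous. For a strongly asymmetric ladder there is exactly one pair of edges, and we compute its position. The proof of existence applies the maximum principle to the difference of two Lyapunov exponents and needs no small parameter.

## I. Introduction

Uncorrelated disorder localizes a particle in one dimension, whereas a quasiperiodic modulation allows a transition [1,2]. In the Aubry-André (AA) chain all states localize at the same coupling. Once self-duality is broken, localized and extended states may coexist, separated by mobility edges. These edges are known rigorously in a few solvable chains, such as the mosaic chain [3,4], where the Lyapunov exponent has a closed form. Avila's global theory [5] shows that a typical analytic potential has finitely many phases, but it does not decide what happens in a prescribed model.

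Ladders offer a simple way to break self-duality. Wang, Yang and Song [6] proposed a ladder in which only the rungs are modulated. They reduced the symmetric case to two AA chains and found mobility edges numerically at two asymmetric parameter sets. Related work treats flat-band ladders [7], coupled or shifted AA chains [8,9], and slowly varying rungs [10]. On the rigorous side, Han and Schlag [11] proved coexistence for two weakly coupled AA chains with very different potential strengths. To our knowledge, the ladder of Ref. [6] has been understood analytically only in the limits $|t_1|=|t_2|$ and $t_1t_2=0$.

In this paper we treat all values of the two hoppings. We find the exact threshold of localization and show that an arbitrarily small asymmetry opens a phase with mobility edges. We also prove that their number is finite at every coupling above the threshold.

Section II gives the model and the result. Section III relates the ladder to a dual chain. Sections IV and V establish the two phases and their spectral types. Sections VI and VII count and locate the edges, and Sec. VIII is a summary.

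## II. Aubry-André ladder

Collect the amplitudes on rung $l$ in $\psi_l\in\mathbb C^2$. The Hamiltonian is

$$
(H_\theta\psi)_l=T(\psi_{l+1}+\psi_{l-1})+J\cos(\theta+l\beta)\,\sigma_x\psi_l ,\tag{1}
$$

where $T=\mathrm{diag}(t_1,t_2)$ and $\beta=2\pi b$. We take $0<t_1\le t_2$ and $J>0$. This loses no generality, since multiplying one leg by $(-1)^l$ reverses its hopping and replaces $b$ by $b+1/2$.

We assume that $b$ is Diophantine: $\mathrm{dist}(kb,\mathbb Z)\ge c|k|^{-\tau}$ for some $c,\tau>0$ and all $k\neq0$. The golden mean is an example. The spectrum $\Sigma$ does not depend on $\theta$. It is symmetric, because $(-1)^l\sigma_z$ anticommutes with $H_\theta$.

The transfer matrix is

$$
M(\theta,E)=\begin{pmatrix}T^{-1}(E-J\cos\theta\,\sigma_x)&-1\\1&0\end{pmatrix}.
$$

Even for complex $\theta$ and $E$, it preserves the Wronskian

$$
\mathcal W(\psi,\psi')=\psi_l^{\mathsf T}T\psi'_{l+1}-\psi_{l+1}^{\mathsf T}T\psi'_l .
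$$

Its Lyapunov exponents are therefore $\pm\gamma_1,\pm\gamma_2$, with $\gamma_1\ge\gamma_2\ge0$. Define

$$
J_c=2\sqrt{t_1t_2},\qquad \Gamma=2\ln(J/J_c),\qquad \Phi(E)=\gamma_1(E)-\Gamma .\tag{2}
$$

We call a part of the spectrum *localized* if it is pure point with exponentially decaying eigenfunctions, and *extended* if it is purely absolutely continuous. A mobility edge separates two such parts and may lie in a gap.

**Theorem.**

(i) Let $J>J_c$. Then $\Phi$ has finitely many zeros and sign changes on $\Sigma$. For almost every $\theta$, the part $\Phi<0$ is localized, the part $\Phi>0$ is extended, and the zeros carry no spectral weight. The band center $E=0$ belongs to $\Sigma$ and lies in the localized part, with localization length $1/\gamma_2(0)=1/\ln(J/J_c)$.

(ii) If $t_1<t_2$, then $\max_\Sigma\Phi>2\ln(2t_2/J)$. Hence both phases are present whenever

$$
2\sqrt{t_1t_2}<J\le 2t_2 .\tag{3}
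$$

(iii) If $J<J_c$, then $H_\theta$ has no eigenvalue for any $\theta$. For almost every $b$ and $\theta$, its whole spectrum is extended. If $J\ge9t_2$, the whole spectrum is localized for almost every $\theta$.

(iv) Fix $t_2$ and $J<4t_2$. For all sufficiently small $t_1$ there is exactly one pair of mobility edges $\pm E_c$, with

$$
E_c=\frac{J^2}{4t_2}-2t_1\cos 2\pi b+O(t_1^2).\tag{4}
$$

For almost every $\theta$, the spectrum is localized for $|E|<E_c$ and extended for $|E|>E_c$.

The window (3) closes only for symmetric legs, where it shrinks to the AA transition. It contains the point $t_1=0.2J$, $t_2=0.8J$ of Fig. 2(d) in Ref. [6].

From now on we use units with $J=2$, so that $\Gamma=-\ln(t_1t_2)$.

## III. Dual chain and Lyapunov exponents

### A. Duality transformation

Consider the operator

$$
(\hat H_xu)_n=\sigma_x(u_{n+1}+u_{n-1})+2\cos(x+n\beta)\,Tu_n .
$$

A decaying solution of $\hat H_xu=Eu$ gives a Bloch wave of the ladder,

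$$
\psi_l=e^{ilx}\sum_n e^{in(\theta+l\beta)}u_n .\tag{5}
$$

Integrating (5) over $x$ defines a unitary map between the direct integrals of $\hat H_x$ and $H_\theta$. In particular, the two operators have the same spectrum.

Every hop in $\hat H_x$ changes the leg. Thus $\hat H_x\cong h_x\oplus h_{x-\beta}$, where

$$
(h_xu)_n=u_{n+1}+u_{n-1}+v_n(x)u_n,\qquad v_n(x)=2t_{(n)}\cos(x+n\beta).
$$

Here $t_{(n)}=t_1$ for odd $n$ and $t_{(n)}=t_2$ for even $n$. At $t_1=0$ this is the mosaic chain [3,4].

Let $\Lambda(E,\epsilon)$ be the Lyapunov exponent of $h_x$ per two sites on the line $\mathrm{Im}\,x=\epsilon$. Let $\gamma_j(E,\eta)$ be the exponents of the ladder on the line $\mathrm{Im}\,\theta=\eta$. We omit the second argument when it is zero, and write $\langle\cdot\rangle$ for the average over the real part of a phase.

We use three facts about analytic transfer matrices (cocycles) over an irrational rotation.

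**(F1)** The exponents are jointly continuous in the cocycle and the frequency, also along rational approximants [12].

**(F2)** If the top exponent is simple and locally affine in the imaginary part of the phase, the cocycle is dominated: one invariant line grows uniformly faster than an invariant complement [5,12]. Domination is an open condition. The dominant line depends holomorphically on the phase and on $E$, and the top exponent is harmonic in $E$. For the chain $h_x$, domination means uniform hyperbolicity, which at $\epsilon=0$ is equivalent to $E\notin\Sigma$ [13].

**(F3)** The top exponent bounds the exponential growth of the matrix products from above, uniformly in the real part of the phase [14]. The same holds for exterior powers.

### B. Relation between the exponents

For all complex $E$ and real $\epsilon,\eta$,

$$
\max\{\Lambda(E,\epsilon),2|\eta|\}=\sum_{j=1}^2\max\{\gamma_j(E,\eta),|\epsilon|\}-\Gamma .\tag{6}
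$$

This is a two-leg form of the multiplicative Jensen formula [15]. Its value at $\epsilon=\eta=0$ is the usual duality of Thouless formulas [16].

To prove (6), first take $b=p/q$. Let $P(x,\theta)$ be the characteristic determinant of the $2q\times2q$ Bloch matrix of $H_\theta$ at quasimomentum $x$. By the finite version of (5), it is also that of $\hat H_x$ at quasimomentum $-\theta$. Floquet theory gives

$$
|P|=(t_1t_2)^q\,\bigl|e^{-2iqx}\det(e^{iqx}-M_q(\theta))\bigr| ,
$$

where $M_q$ is the transfer matrix over one period.

Average $q^{-1}\ln|P|$ over $\mathrm{Re}\,x$ at $\mathrm{Im}\,x=\epsilon$. Jensen's formula gives $\sum_j\max\{\gamma_j^{q}(\theta),|\epsilon|\}-\Gamma$, where $\gamma_j^q(\theta)$ are the nonnegative Floquet exponents. Averaging instead over $\mathrm{Re}\,\theta$ gives $\sum_j\max\{L_j^q(x),|\eta|\}$, where $L^q_1,L^q_2$ are the Floquet exponents per site of the two dual chains. The remaining averages of these two expressions are equal.

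Now let $p/q\to b$. The sum of the $k$ largest Floquet exponents is at most $\sup_\theta n^{-1}\ln\|\wedge^kM_n\|$ for every $n$. By (F3), the upper limit of its supremum is at most the value at $b$. By (F1), its average converges to that value. It therefore converges in $L^1$. The same argument gives $L_j^q\to\Lambda/2$ in $L^1$, and (6) follows.

### C. Consequences

Setting $\eta=0$ in (6) gives

$$
\Lambda(E,\epsilon)=\max\{\gamma_1,|\epsilon|\}+\max\{\gamma_2,|\epsilon|\}-\Gamma,
\qquad \Lambda(E)=\Phi(E)+\gamma_2(E).\tag{7}
$$

The functions $\gamma_1(E)$ and $\Lambda(E)$ are continuous and subharmonic on $\mathbb C$. By the Thouless formula, $\Lambda$ is harmonic off $\Sigma$.

Suppose $\gamma_2<\epsilon<\gamma_1$. Then $\Lambda(E,\epsilon)=\gamma_1+\epsilon-\Gamma$ is positive and locally affine in $\epsilon$. By (F2),

$$
\gamma_1\text{ is harmonic on the open set }\{\gamma_1>\gamma_2\}.\tag{8}
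$$

If $\Lambda(E)$ and $\gamma_2(E)$ are both positive, (7) and (F2) give $E\notin\Sigma$. Hence

$$
\Lambda=\max\{\Phi,0\},\qquad \gamma_2=\max\{-\Phi,0\}\qquad\text{on }\Sigma .\tag{9}
$$

Finally, $M/E\to\mathrm{diag}(T^{-1},0)$ as $E\to\infty$, so (F1) gives

$$
\gamma_j(E)=\ln|E/t_j|+o(1).\tag{10}
$$

## IV. Existence of mobility edges

The band center is exactly solvable. Since $T^{1/2}\sigma_xT^{1/2}=\sqrt{t_1t_2}\,\sigma_x$, we have $H_\theta=T^{1/2}H'_\theta T^{1/2}$. Here $H'_\theta$ is a symmetric ladder, equivalent to two AA chains with unit hopping and potentials $\pm2e^{\Gamma/2}\cos(\theta+l\beta)$.

Zero belongs to the AA spectrum. Indeed, the integrated density of states there is $1/2$ by symmetry, and $1/2$ is not a gap label, as it is not in $\mathbb Z+b\mathbb Z$ [17]. On its spectrum, the AA chain has exponent $\max\{0,\Gamma/2\}$ [18]. The constant matrix $T^{1/2}$ changes neither invertibility nor the growth of zero-energy solutions. Therefore

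$$
0\in\Sigma,\qquad \gamma_1(0)=\gamma_2(0)=\max\{0,\Gamma/2\}.\tag{11}
$$

For $J>J_c$ this gives $\Phi(0)=-\ln(J/J_c)<0$.

To find energies with $\Phi>0$, let $t_1<t_2$ and consider

$$
D=\gamma_1-\gamma_2=2\gamma_1-\Lambda-\Gamma .
$$

This function is continuous, and it is subharmonic off $\Sigma$. By (10), it extends subharmonically to infinity with $D(\infty)=\ln(t_2/t_1)>0$. It is not constant, since $D(0)=0$.

The complement of $\Sigma$ in the Riemann sphere is connected and has boundary $\Sigma$. The strong maximum principle therefore gives $\max_\Sigma D>\ln(t_2/t_1)$. As $\gamma_2\ge0$,

$$
\max_\Sigma\Phi\ \ge\ \max_\Sigma D-\Gamma\ >\ 2\ln t_2 .\tag{12}
$$

In the original units this is the inequality in (ii).

In the window (3), $\Phi$ thus takes both signs on $\Sigma$. Each sign holds on an open set meeting $\Sigma$, and such a set has a nonzero spectral projection for every $\theta$.

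## V. Localized and extended states

### A. Localization

We use the following cases of Theorems 1.4 and 1.1 of Han and Schlag [11]. Consider

$$
(K_y\phi)_n=B(\phi_{n+1}+\phi_{n-1})+V(y+n\omega)\phi_n,\qquad y\in\mathbb R/\mathbb Z .
$$

Here $B$ and $V$ are real symmetric $2\times2$ matrices, $B$ is invertible, $V$ is analytic, and $\omega$ is Diophantine. Let $L_1\ge L_2\ge0$ be the exponents. Let $2\pi\kappa$ be the right derivative of $L_1+L_2$ with respect to $\mathrm{Im}\,y$ at zero.

**(HS1)** Suppose that $V$ is even and that the determinants of $K_y-E$ on finite rings are invariant under $y\to y+1/2$. Then, for almost every $y$, the part of the spectrum with $L_2>0$ and $\kappa\le3$ is localized.

**(HS2)** If $L_2$ has a positive lower bound for all $E$ and $\omega$, then $K_0$ is localized for almost every $\omega$.

Apply (HS1) to the ladder with $\theta=2\pi y$. The invariance follows by conjugation with $\sigma_z$. On $\Sigma\cap\{\Phi<0\}$, Eq. (9) gives $\gamma_2>0$ and $\Lambda=0$. Equation (6) then gives $\gamma_1(E,\eta)+\gamma_2(E,\eta)=\Gamma+2|\eta|$, so $\kappa=2$. This part is localized.

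Next let $I=\Sigma\cap\{\Phi>0\}$. We claim that $\hat H_x$ is localized on $I$ for almost every $x$.

For $J\ge J_c$, we have $\gamma_1>0=\gamma_2$ on $I$. By (7), $\Lambda(E,\epsilon)=\Lambda(E)+|\epsilon|$ near zero. Write $x=4\pi y$ and $\omega=b/2$, which makes the invariance in (HS1) automatic. Then $L_1=L_2=\Lambda/2>0$ and $\kappa=2$, so (HS1) applies.

For $J<J_c$, Eq. (7) gives $\Lambda\ge-\Gamma>0$ at all energies, and $I=\Sigma$. Apply (HS2) to each translate of $V$. Fubini's theorem proves the claim for almost every $b$.

### B. Absolute continuity

We now show that $H_\theta$ is extended on $I$. The argument combines the duality method of Ref. [19] with the relation between eigenvalue slopes and currents, used for instance in Ref. [20].

Choose each eigenfunction of $\hat H_x$ real, normalized and supported on one of the two chains. Its velocity is

$$
s=(u,\partial_x\hat H_x\,u)=-2\sum_n\sin(x+n\beta)\,u_n^{\mathsf T}Tu_n .
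$$

*Step 1. For almost every $x$, all eigenfunctions with energy in $I$ have $s\ne0$.* The case $J<J_c$ is treated in the Appendix. Let $J\ge J_c$ and $2x\notin\beta\mathbb Z+2\pi\mathbb Z$. The Bloch wave (5) and its complex conjugate are bounded solutions. They are independent, because their frequency sets are disjoint.

Since $\gamma_1>0=\gamma_2$, for almost every $\theta$ these two solutions span the two-dimensional Oseledets space of exponent zero. That space is $\mathcal W$-orthogonal to the solutions that decay exponentially at either end, so $\mathcal W$ is nondegenerate on it. Thus $\mathcal W(\bar\psi,\psi)\ne0$. Averaging this constant over $l$ gives $\mathcal W(\bar\psi,\psi)=-is$.

*Step 2. If $Z\subset I$ has Lebesgue measure zero, then for almost every $x$ no eigenvalue of $\hat H_x$ lies in $Z$.* Consider the triples $(x,E,u)$ with $s\ne0$ as a subset of $\mathbb R^2\times\ell^2$. Two triples close to a given one satisfy

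$$
(E'-E)(u,u')=(u,(\hat H_{x'}-\hat H_x)u')=(x'-x)(s+o(1)).
$$

So $x$ is locally a Lipschitz function of $E$. Countably many such neighborhoods cover all triples, and Lipschitz maps preserve null sets. Together with Step 1, this proves the assertion.

*Step 3. Return to the ladder.* Enumerate the eigenpairs in $I$ measurably as $(E_j(x),u_j(x))$, with $x\in X_j$ [19]. Subdivide the sets $X_j$ so that the leftmost maximum of $|u_j(x)|$ lies at a site $n_j$ independent of $x$. The vectors $\phi_{jm}=e^{imx}1_{X_j}u_j(x)$ span the spectral subspace of $I$ in the direct integral. Let $\Psi_{jm}(\theta)$ be their images under duality.

Multiplication by $e^{ik\theta}$ corresponds to $\phi(x,n)\mapsto\phi(x+k\beta,n-k)$. This sends $\phi_{jm}$ to a vector whose value at $x$ is zero or an eigenfunction with leftmost maximum at $n_j+k$. Each chain has simple eigenvalues, so for $k\neq0$ this value is orthogonal to $u_j(x)$. Hence, for continuous $g$,

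$$
\bigl\langle e^{ik\theta}\,(\Psi_{jm}(\theta),g(H_\theta)\Psi_{jm}(\theta))\bigr\rangle
=\delta_{k0}\int_{X_j}g(E_j(x))\frac{dx}{2\pi}.
$$

For almost every $\theta$, the spectral measure of $\Psi_{jm}(\theta)$ is therefore the image of $dx/2\pi$ under $E_j$. It is absolutely continuous by Step 2. These countably many vectors span the spectral subspace of $I$ for almost every $\theta$, so $I$ is extended.

### C. Absence of eigenvalues below the threshold

We follow Delyon's argument [21]. Let $J<J_c$, and suppose that $H_\theta\psi=E\psi$ with $0\neq\psi\in\ell^2$. Put $g(x)=\sum_le^{-ilx}\psi_l$. For almost every $x$, the sequence $u_n=e^{-in\theta}g(x+n\beta)$ is a nonzero solution of $\hat H_xu=Eu$ with $\sum_n|u_n|^2/(1+n^2)<\infty$.

But $\Lambda(E)>0$. By the Oseledets theorem, for almost every $x$ each nonzero solution grows exponentially at one end. This is a contradiction.

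## VI. Number of mobility edges

Let $J>J_c$, so that $\Gamma>0$, and let $E_*\in\Sigma$ be a zero of $\Phi$. By (9), $\gamma_1(E_*)=\Gamma>0=\gamma_2(E_*)$. We show that $E_*$ is an isolated real zero.

Suppose it is not. Let $U\subset\mathbb C$ be the component of $\{\gamma_1>\gamma_2\}$ containing $E_*$. By (8), $\Phi$ is harmonic on $U$ and so vanishes on a real interval. Its normal derivative vanishes there too, since $\Phi(\bar E)=\Phi(E)$. Thus $\gamma_1\equiv\Gamma$ on $U$. By (10), $U$ is bounded. Fix $E_0\in\partial U$, where necessarily $\gamma_1=\gamma_2=\Gamma$.

*Step 1. All of $U$ consists of eigenvalues of a single complex operator.* Let $E\in U$ and $|\eta|<\Gamma/2$. Comparing the corners in $\epsilon$ on both sides of (6) gives

$$
\gamma_1(E,\eta)=\Gamma,\qquad \gamma_2(E,\eta)=\max\{\gamma_2(E),2|\eta|\}<\Gamma .
$$

By (F2), $M$ has a holomorphic dominant line on the strip $|\mathrm{Im}\,\theta|<\Gamma/2$. Restrict $E$ to a disc in $U$. Holomorphic line bundles on the product of an annulus and a disc are trivial. So the line has a nonvanishing periodic holomorphic section $\phi$, and

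$$
M(\theta,E)\phi(\theta,E)=\mu(\theta,E)\phi(\theta+\beta,E).
$$

The average of $\ln|\mu|$ equals $\Gamma$ on every horizontal line. Hence $\mu$ has winding number zero and a periodic logarithm. The average $\langle\ln\mu\rangle$ is holomorphic in $E$ with constant real part, so it is a constant $iz$ with $\mathrm{Im}\,z=-\Gamma$.

Since $b$ is Diophantine, the equation $\ln\mu-iz=\chi(\theta+\beta)-\chi(\theta)$ has a periodic holomorphic solution on the same open strip. Replacing $\phi$ by $e^\chi\phi$ makes $\mu=e^{iz}$.

On overlapping discs, the ratio of two such sections is an eigenfunction of the rotation. The two values of $z$ therefore agree modulo $\beta\mathbb Z+2\pi\mathbb Z$. Multiplying $\phi$ by $e^{ik\theta}$ removes this difference. As $U$ is connected, one value of $z$ serves for all $E\in U$.

The upper half of $\phi$ generates a Bloch wave of the form (5). Its Fourier coefficients satisfy

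$$
\hat H_zu=Eu,\qquad u\ne0,\qquad |u_n|\le e^{-\Gamma|n|/2+o(|n|)} .\tag{13}
$$

*Step 2. Crossing the boundary of $U$.* Let $A_N(E)$ and $A'_N(E)$ be the transfer matrices of $h_z$ and $h_{z-\beta}$ from site $-N$ to site $N$. The functions

$$
F_N(E)=\frac1{2N}\ln\bigl(\|A_N(E)\|\,\|A'_N(E)\|\bigr)
$$

are subharmonic and locally uniformly bounded.

For $E\in U$, Eq. (7) gives $\Lambda(E,-\Gamma)=\Gamma$. By (F3), both norms are at most $e^{N\Gamma+o(N)}$, and every solution grows at most as $e^{\Gamma|n|/2+o(|n|)}$.

On at least one chain, the solution (13) is nonzero. Take a second solution $w$ on that chain with unit Wronskian. The entries of its transfer matrix have the form $u_mw_{m'}-w_mu_{m'}$, with $|m|,|m'|=N+O(1)$. They are therefore at most $e^{o(N)}$. Hence $\limsup F_N\le\Gamma/2$ on $U$.

The upper semicontinuous regularization $F$ of $\limsup F_N$ is subharmonic on $\mathbb C$. A connected open set in the plane is non-thin at each of its boundary points [22], which gives

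$$
F(E_0)=\limsup_{U\ni E\to E_0}F(E)\le\Gamma/2 .
$$

Thus $F<\Gamma$ on a disc $\Delta$ around $E_0$.

On the other hand, (7) gives $\Lambda(E,-\Gamma)\ge\Gamma$ for every $E$. Uniform hyperbolicity on the line $\mathrm{Im}\,x=-\Gamma$ would imply $F_N(E)\to\Lambda(E,-\Gamma)$, so it fails for every $E\in\Delta$. By (F2), $\Lambda(E,\cdot)$ has a corner at $-\Gamma$. In other words,

$$
\Gamma\in\{\gamma_1(E),\gamma_2(E)\}\qquad\text{for all }E\in\Delta .\tag{14}
$$

*Step 3. Continuation to infinity.* We have $\Lambda(E_0)=\gamma_2(E_0)=\Gamma>0$, so $E_0\notin\Sigma$ by (9). The function $\Lambda$ is harmonic and nonconstant on the connected set $\mathbb C\setminus\Sigma$. Therefore $\Delta$ meets a component $W$ of $\{\Lambda>\Gamma\}$.

On $W$ we have $\gamma_1+\gamma_2>2\Gamma$, and hence $\gamma_1>\Gamma$. By (14), $\gamma_2\equiv\Gamma$ on $\Delta\cap W$.

Any point of $W$ with $\gamma_2=\Gamma$ lies outside $\Sigma$ and has $\gamma_1>\gamma_2$. Near such a point, $\gamma_2=\Lambda+\Gamma-\gamma_1$ is harmonic by (8). The interior of $W\cap\{\gamma_2=\Gamma\}$ is thus nonempty and closed in $W$, so $\gamma_2\equiv\Gamma$ on $W$. But $W$ is unbounded, by the maximum principle for $\Lambda$. This contradicts (10).

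Every zero of $\Phi$ in $\Sigma$ is therefore isolated on the real axis. By compactness, $\Phi$ has finitely many zeros and sign changes on $\Sigma$. A fixed energy is an eigenvalue only for a null set of $\theta$ [23], so the zeros carry no weight. This completes (i) and (ii).

## VII. Position of the mobility edges

Let $\epsilon>0$ and put $d_n=E-v_n(x+i\epsilon)$. As $x$ varies, $2t_j\cos(x+i\epsilon)$ traces an ellipse. Let $\delta_j$ be its distance from $E$, and suppose that $\delta_1\delta_2>4$.

The substitution $u_{n+1}/u_n=d_nw_n$ turns the dual equation into

$$
w_n=1-\frac{1}{d_nd_{n-1}w_{n-1}} .
$$

These maps are uniform contractions of the disc $|w-1|\le1/2$ into itself. They define a solution $w_n$ in that disc, holomorphic in the phase and in $E$. Since $|d_0d_1w_0w_1|>1$, it is the growing solution, and

$$
\Lambda(E,\epsilon)=\langle\ln|d_0d_1|\rangle+\mathrm{Re}\,\langle\ln w_0+\ln w_1\rangle .\tag{15}
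$$

The last term is locally independent of $\epsilon$ by Cauchy's theorem. So the slope of $\Lambda$ equals the number of ellipses enclosing $E$. By (7), slope two means $\gamma_1<\epsilon$, and slope one means $\gamma_2<\epsilon<\gamma_1$.

At $\epsilon=\Gamma$, the semiaxes of the two ellipses are

$$
t_2^{-1}\pm t_1^2t_2\qquad\text{and}\qquad t_1^{-1}\pm t_1t_2^2 .
$$

The spectrum lies in $|E|\le2+2t_2$.

For $t_2\le2/9$, which is $J\ge9t_2$ in the original units, both minor semiaxes exceed $4.48$, while $|E|<2.45$ on $\Sigma$. Both ellipses enclose $\Sigma$ at distance greater than $2$. Hence $\Phi<0$ on $\Sigma$, which completes (iii).

Now fix $t_2>1/2$ and let $t_1\to0$. If $E\in\Sigma$ and $\bigl||E|-1/t_2\bigr|\ge5t_1$, then $\delta_1\delta_2\ge5-O(t_1)$ at $\epsilon=\Gamma$. For these energies, $\Phi$ has the sign of $|E|-1/t_2$.

On the complex disc $|t_2E-1|<1/4$, choose instead $e^\epsilon=1/(2t_1t_2)$. Only the second ellipse encloses $E$, and $\delta_1\delta_2$ is of order $1/t_1$. Thus $\Phi(E)=\Lambda(E,\epsilon)-\epsilon$. With $\zeta=e^{\epsilon-ix}$, we have uniformly

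$$
\frac1{d_0}=-\frac1{t_2\zeta}+O(t_1^2),\qquad
d_{\pm1}=E-t_1e^{\mp i\beta}\zeta+O(t_1^2),\qquad
\ln w_n=-\frac{1}{d_nd_{n-1}}+O(t_1^2).
$$

Expanding $1/d_{\pm1}$ in powers of $\zeta$ and averaging in (15) gives

$$
\Phi(E)=\ln|t_2E|+\mathrm{Re}\,\frac{2t_1\cos\beta}{t_2E^2}+O(t_1^2).
$$

The remainder is harmonic, so its derivative is also $O(t_1^2)$ on a smaller disc. Hence $\Phi$ is strictly increasing on the real interval $|E-1/t_2|\le5t_1$. It has one zero there, at

$$
E_c=1/t_2-2t_1\cos\beta+O(t_1^2).
$$

Restoring $J$ gives (4). Negative energies follow by symmetry.

Finally, trial states on a single rung give $\max\Sigma\ge2$. For small $t_1$ this exceeds $E_c$, so both phases are present. This proves (iv).

## VIII. Summary

We have proved that the AA ladder begins to localize exactly at $J_c=2\sqrt{t_1t_2}$, and that for unequal legs extended states survive at least up to $J=2t_2$. Any asymmetry therefore turns the single AA transition into a phase with mobility edges. The edges obey the exact condition $\gamma_1(E)=2\ln(J/J_c)$ and are finite in number at every $J>J_c$.

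Three questions remain open. The largest coupling with extended states is placed only between $2t_2$ and $9t_2$. In particular, at the point $t_1=0.2J$, $t_2=0.4J$ of Ref. [6], we obtain the localized center but not the existence of extended states. Below the threshold, absolute continuity is proved for almost every frequency rather than every Diophantine one. At $J=J_c$, we show only that an asymmetric ladder has an extended part.

## Appendix: Nonzero velocity for $J<J_c$

Assume $\mathrm{dist}(kb,\mathbb Z)\ge c/k^2$, which holds for almost every $b$. Let $\nu$ be the density of states of $h_x$. The Thouless formula gives

$$
\Lambda(E+i\delta)-\Lambda(E)\ge(\ln2)\,\nu([E-\delta,E+\delta]).
$$

For such frequencies, the sum of the top $k$ exponents of a real analytic cocycle has modulus of continuity $C\exp(-c|\ln\delta|^a)$, with $a>0$, wherever $L_k>L_{k+1}$ [24]. Apply this with $k=2$ to the real $4\times4$ form of the two-site transfer matrix. Since $\Lambda>0$, we obtain

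$$
\nu([E-\delta,E+\delta])\le C\exp(-c|\ln\delta|^a).\tag{A1}
$$

For an integer $k\ge1$, let $Z_k$ be the set of energies for which some $h_x$ has a real solution with

$$
u_0^2+u_1^2=1,\qquad |u_n|\le ke^{-|n|/k},\qquad \sum_nv_n'(x)u_n^2=0 .
$$

It suffices to show that $\nu(Z_k)=0$, since then almost no $h_x$ has an eigenvalue in any $Z_k$. Constants below may depend on $k$.

Let $S_N$ be the compact set of points $(E,\cos x,\sin x,u_0,u_1)$ with $|E|\le2+2t_2$ and $u_0^2+u_1^2=1$, whose solution satisfies

$$
|u_{\pm N}|,\ |u_{\pm(N+1)}|\le ke^{-N/k},\qquad \Bigl|\sum_{|n|\le N}v_n'u_n^2\Bigr|\le Ce^{-2N/k}.
$$

For suitable $C$, its projection on the $E$ axis contains $Z_k$. The set is defined by a bounded number of polynomials of degree $O(N)$ in five variables.

Over each $E$ in the projection, select the lexicographically smallest point of $S_N$. Quantifier elimination and cell decomposition in a bounded number of variables have polynomial complexity [25]. They split the projection into at most $N^C$ points and intervals. On each interval the selection is $C^1$, and $\cos x$, $\sin x$, $u_{\pm N}$ and $u_{\pm(N+1)}$ are monotone.

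Differentiate the eigenvalue equation along one interval, with a dot denoting $d/dE$. Multiplying by $u_n$ and summing gives

$$
\sum_{|n|\le N}u_n^2=\dot x\sum_{|n|\le N}v_n'u_n^2+\bigl[u_n\dot u_{n+1}-u_{n+1}\dot u_n\bigr]_{n=-N-1}^{n=N}.
$$

The left side is at least one. By monotonicity, the integral of the right side over the interval is at most $Ce^{-2N/k}$. This bounds the length of the interval. Equation (A1) now gives $\nu(Z_k)\le CN^Ce^{-cN^a}$, which tends to zero as $N\to\infty$.
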